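# Square-root law for the electrochemical capacitance of a leaky nano-capacitor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the charge on a nanoscale capacitor whose plates are connected by a DC leak. Within Hartree theory we derive an exact relation for this charge at arbitrary bias and temperature, with nonlocal screening and any spatial resolution. The charge is governed by reflection amplitudes, whereas the semiclassical law contains reflection probabilities. The relation gives optimal bounds on the parts of the capacitance that are even and odd in magnetic field. At second order in the bias we correct the existing formula for the nonlinear capacitance. We then drop the Hartree approximation and derive an inequality between capacitance, conductance and equilibrium charge dissipation that holds for arbitrary interactions. A double quantum dot attains the bounds, and its static capacitance can have either sign.

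## I. Introduction

A capacitor of nanometer size is not described by its geometry alone. Its plates have a small density of states (DOS), they screen imperfectly, and electrons tunnel between them. In this work we ask how much charge such a device can hold for a given leakage.

Without a leak, the DOS of the plates acts in series with the geometrical capacitance $C_0$ [1]. Its energy dependence makes the charge nonlinear in the bias [2,3]. When a DC current can flow, capacitance coefficients need not be even in the magnetic field $B$ [4,5].

For plates joined by one channel with transmission $T=1-R$, Christen and Büttiker [6] found the semiclassical law

$$
C=R\,C_*,\qquad \frac1{C_*}=\frac1{C_0}+\frac1{D_{\rm I}}+\frac1{D_{\rm II}}, \tag{1}
$$

where $D_{\rm I,II}$ are the DOS of the plates. We use $e=\hbar=1$. Zhao, Wang and Guo [7] replaced $R$ by a combination of quantum partial DOS and derived a second order coefficient. Their closed formulas use two uniform potentials and local (Thomas–Fermi) screening. The second order formula also uses semiclassical partial DOS.

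More general computational schemes exist, including a linear matrix formula with nonlocal screening [5] and nonlinear Green's function expansions [3,8]. They do not determine which capacitances are compatible with a given transmission, and all of them are mean-field theories.

In this paper we first obtain the charge at any bias in Hartree theory, without the three approximations of Ref. [7]. Write $C_\pm=[C(B)\pm C(-B)]/2$. For one channel at zero temperature, we find that Eq. (1) is replaced by

$$
\frac{C_+^2}{R}+\frac{C_-^2}{T}\le C_*^2 , \tag{2}
$$

where $C_*$ is an equilibrium quantity that generalizes the series capacitance. At $B=0$ this reads $|C|\le\sqrt R\,C_*$, and both extremes occur for every $R$. We then show that for arbitrary interactions, temperature and number of channels,

$$
\frac{C_+^2}{g_0-g}+\frac{C_-^2}{g}\le\eta . \tag{3}
$$

Here $g$ is the DC conductance, and $g_0=(M_1+M_2)/4\pi$ for leads with $M_1$ and $M_2$ channels. The coefficient $\eta=\lim_{\omega\to0}{\rm Im}\,\chi(\omega)/\omega$ is the dissipative part of the equilibrium susceptibility of the plate charge.

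Several ingredients have precedents. Büttiker [9] found oscillations of the local chemical potential near a barrier that are linear in the reflection amplitude. In optics, time reversal is known to bound the ratio of internal intensities excited from different ports [10,11]. Those bounds are the zero-field, unscreened counterpart of Eq. (2). The inequality $C_-^2\le g\eta$ is of the kind familiar from adiabatic pumps [12], and Cauchy–Schwarz arguments also underlie recent bounds on current noise [13]. To our knowledge, the self-consistent law at finite bias, the ellipse (2), and the $C_+$ term in Eq. (3) are new.

Section II contains the theory, Sec. III gives exactly solvable examples, and Sec. IV summarizes the results.

## II. Theory

We describe the capacitor on a finite lattice by a Hamiltonian $H$ that includes the equilibrium potential. The sites are grouped into cells $k$ with projectors $P_k$, and the bias induces a potential $\hat U=\sum_kU_kP_k$. Two cells give the discrete potential model of Ref. [7]. One cell per site resolves the potential completely.

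Two wide-band leads are attached through a coupling matrix $\Lambda$. The Green's function, scattering states and scattering matrix are

$$
G=\Big(E-H-\hat U+\tfrac i2\Lambda\Lambda^\dagger\Big)^{-1},\quad
\Psi=\frac{G\Lambda}{\sqrt{2\pi}},\quad
S=1-i\Lambda^\dagger G\Lambda=\begin{pmatrix}r&t'\\ t&r'\end{pmatrix}. \tag{4}
$$

We assume that for no $U$ is a state decoupled from both leads. This holds for a finite-difference bar contacted over its end faces, because an eigenvector that vanishes on the first layer vanishes on all layers.

The matrices $N_k=\Psi^\dagger P_k\Psi$ are positive semidefinite, and $\nu_k={\rm Tr}\,N_k$ is the local DOS. Let $Z$ equal $+1$ on the channels of lead 1 and $-1$ on those of lead 2. The reservoirs have Fermi functions $f_{1,2}=f(E\mp V/2)$, with mean $\bar f$. We write $\langle\cdots\rangle$ for the energy average with the probability density $(f_1-f_2)/V$, which tends to $-f'$ as $V\to0$. The occupation of cell $k$ is then

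$$
n_k=m_k+d_k,\qquad m_k=\int dE\,\bar f\,\nu_k,\qquad d_k=\frac V2\langle{\rm Tr}\,ZN_k\rangle . \tag{5}
$$

The Poisson equation and the charge on plate I are

$$
\mathbf C\,U=n(U,V)-n^0,\qquad Q=\xi\cdot\mathbf C\,U . \tag{6}
$$

Here $n^0=n(0,0)$, and $\xi_k$ is 1 on plate I and 0 on plate II. The geometrical capacitance matrix $\mathbf C$ is symmetric and positive semidefinite, with nonpositive off-diagonal elements. Its only zero mode is the uniform vector $\mathbf 1$. As in Refs. [6,7], capacitance is defined by the piled-up charge, $Q=CV+\frac12C_{111}V^2+\cdots$.

We first use microreversibility. Reversing $B$ conjugates $H$ and $\Lambda$, so $G(-B)=G(B)^{T}$. The identity $G^\dagger-G=iG\Lambda\Lambda^\dagger G^\dagger$ gives $G^\dagger\Lambda=G\Lambda S^\dagger$. Hence

$$
\Psi(-B)=(\Psi S^\dagger)^*,\qquad N_k(-B)=(SN_kS^\dagger)^{T}, \tag{7}
$$

with the right-hand sides taken at $+B$. Thus $\nu_k$ is even in $B$, and

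$$
{\rm Tr}\,ZN_k(\pm B)={\rm Tr}\,(K_+\pm K_-)N_k(B),\qquad K_\pm=\tfrac12(Z\pm S^\dagger ZS). \tag{8}
$$

Both $Z$ and $S^\dagger ZS$ square to one, so the Hermitian matrices $K_\pm$ obey the algebra of a pair of projections [14]:

$$
K_+K_-+K_-K_+=0,\qquad K_+^2+K_-^2=1,\qquad K_+^2=\begin{pmatrix}r^\dagger r&0\\0&r'^\dagger r'\end{pmatrix}. \tag{9}
$$

The last equality follows because the diagonal blocks of $S^\dagger ZS$ are $2r^\dagger r-1$ and $1-2r'^\dagger r'$. The eigenvalues of $K_+$ are therefore $s_n\sqrt{R_n}$, where $s_n=\pm1$ and $R_n=1-T_n$ runs over the reflection eigenvalues of both leads.

We next treat screening. Instead of expanding around equilibrium, we compare with a reference state in which both reservoirs have the distribution $\bar f$:

$$
\mathbf C\,\bar U=m(\bar U,V)-n^0,\qquad \bar Q=\xi\cdot\mathbf C\,\bar U . \tag{10}
$$

Appendix A shows that Eqs. (6) and (10) have solutions at every bias, and that $\bar U$ is unique. Consequently $\bar Q$ is even in $V$ and in $B$, and it vanishes for a mirror-symmetric capacitor.

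For any solution $U$ of Eq. (6), define the averaged Lindhard matrix and DOS

$$
\Pi=-\int_0^1ds\,\frac{\partial m}{\partial U}\Big|_{\bar U+s(U-\bar U)},\qquad D=\Pi\,\mathbf 1 . \tag{11}
$$

By Appendix A, $\Pi$ is symmetric and positive definite. We take $D_k>0$, which is automatic at nonzero temperature. Subtracting Eq. (10) from Eq. (6) gives $(\mathbf C+\Pi)(U-\bar U)=d$ exactly. Therefore

$$
Q-\bar Q=w\cdot d=\frac V2\langle{\rm Tr}\,ZN_w\rangle,\qquad
w=(\mathbf C+\Pi)^{-1}\mathbf C\,\xi,\qquad N_w=\sum_kw_kN_k . \tag{12}
$$

Multiplying $(\mathbf C+\Pi)w=\mathbf C\xi$ by $\mathbf 1$ gives $w\cdot D=0$. The weights $w_k$ define the capacitance scales

$$
c_*(E)=\tfrac12\sum_k|w_k|\,\nu_k(E),\qquad C_*=\tfrac12\sum_k|w_k|\,D_k . \tag{13}
$$

For two cells, $\mathbf C=C_0\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$, and $w\cdot D=0$ forces $w=c\,(1/D_{\rm I},-1/D_{\rm II})$. With $\kappa=-\Pi_{\rm I,II}$, the equation for $w$ becomes $c+c\,(C_0+\kappa)(1/D_{\rm I}+1/D_{\rm II})=C_0$. Since $\det\Pi=D_{\rm I}D_{\rm II}+\kappa(D_{\rm I}+D_{\rm II})$ is positive, $c$ is positive and equals $C_*$:

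$$
\frac1{C_*}=\frac\zeta{C_0}+\frac1{D_{\rm I}}+\frac1{D_{\rm II}},\qquad \zeta=\frac{\det\Pi}{D_{\rm I}D_{\rm II}}>0 . \tag{14}
$$

Nonlocal screening thus preserves the series form at any bias and rescales $C_0$. Local screening corresponds to $\zeta=1$.

### A. Linear electrochemical capacitance

As $V\to0$, the quantities $\Pi$, $D$ and $w$ take their equilibrium values, which are even in $B$, and $\langle c_*\rangle=C_*$. Equation (12) reduces to the matrix formula of Ref. [5], and Eq. (8) turns it into

$$
C_\pm=\tfrac12\langle{\rm Tr}\,K_\pm N_w\rangle . \tag{15}
$$

For real $x$ and $y$, Eq. (9) gives $(xK_++yK_-)^2=x^2K_+^2+y^2(1-K_+^2)$. Also $|{\rm Tr}\,XN_k|\le\|X\|\nu_k$ for any matrix $X$, since $N_k\ge0$. It follows that

$$
|xC_++yC_-|\le\Big\langle c_*\max_n\sqrt{x^2R_n+y^2T_n}\Big\rangle . \tag{16}
$$

At zero temperature, the point $(C_+,C_-)/C_*$ therefore lies in the convex hull of the ellipses with semi-axes $\sqrt{R_n}$ and $\sqrt{T_n}$. For one channel per lead, the choice $x=C_+/R$, $y=C_-/T$ gives Eq. (2). If a denominator vanishes, so does the corresponding numerator.

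The scale $C_*$ has a direct meaning whenever $w\ge0$ on plate I and $w\le0$ on plate II. We have shown this for two cells. It also holds for any number of cells with local screening, $\Pi={\rm diag}(D_k)$. In that case $\mathbf C+\Pi$ is positive definite with nonpositive off-diagonal elements, so its inverse has nonnegative elements. The rows of $(\mathbf C+\Pi)^{-1}\Pi$ sum to one, so all entries of $\xi-w=(\mathbf C+\Pi)^{-1}\Pi\xi$ lie in $[0,1]$.

In both cases

$$
C=C_*\,\frac{\bar p_{\rm I}-\bar p_{\rm II}}2,\qquad p_k=\frac{\Delta_k}{D_k},\qquad \Delta_k=\langle{\rm Tr}\,ZN_k\rangle . \tag{17}
$$

The bar denotes an average over one plate with weights $|w_k|D_k/C_*$, which sum to one. Setting $p_k=\pm1$ on the two plates shows that $C_*$ is the capacitance of a leak-free device with the same screening. For two cells and $\zeta=1$, Eq. (17) is the linear formula of Ref. [7].

### B. Nonlinear electrochemical capacitance

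In this subsection $B=0$, so Eq. (8) allows us to replace $Z$ by $K_+$ in Eq. (12). Taking the trace in the eigenbasis $|n\rangle$ of $K_+$, we obtain at arbitrary bias

$$
Q(V)=\bar Q(V)+\int dE\,(f_1-f_2)\sum_ns_n\sqrt{R_n}\;c_n,\qquad c_n=\tfrac12\langle n|N_w|n\rangle , \tag{18}
$$

with $\sum_n|c_n|\le c_*$. This is the analogue for charge of the Landauer formula $I=V\langle{\rm Tr}\,t^\dagger t\rangle/2\pi$. In both, the scattering data are evaluated in the self-consistent potential.

Equation (9) gives $\langle{\rm Tr}\,K_+^2\rangle=4\pi(g_0-I/V)$. The triangle and Cauchy–Schwarz inequalities then yield

$$
\Big|\frac{Q-\bar Q}V\Big|\le\Big\langle c_*\max_n\sqrt{R_n}\Big\rangle,\qquad
\Big(\frac{Q-\bar Q}V\Big)^2\le\pi\langle{\rm Tr}\,N_w^2\rangle\Big(g_0-\frac IV\Big). \tag{19}
$$

These hold on every branch if Eq. (6) has several solutions. For two cells the exact relation is

$$
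(Q-\bar Q)\Big(\frac\zeta{C_0}+\frac1{D_{\rm I}}+\frac1{D_{\rm II}}\Big)=\frac{d_{\rm I}}{D_{\rm I}}-\frac{d_{\rm II}}{D_{\rm II}} . \tag{20}
$$

In this case $|w_{\rm I}|+|w_{\rm II}|<1$ by Eq. (14), so $c_*\le\frac12\max_k\nu_k$ whatever the screening.

To find the expansion coefficients, let $\Pi$, $D$ and $w$ take their equilibrium values. Equation (6) can be written $(\mathbf C+\Pi)U=F$ with $F=n-n^0+\Pi U$, so that $Q=w\cdot F$. The implicit function theorem gives a unique smooth branch through $U=V=0$. Since $\partial F/\partial U$ vanishes there, each order of $Q$ needs only lower orders of $U$.

To first order, $U=uV$ with $u=\frac12(\mathbf C+\Pi)^{-1}\Delta$. Using $\bar f=f+V^2f''/8+\cdots$ in Eq. (5), we get

$$
C_{111}=w\cdot\Big(\tfrac14D'+\partial_u^2n^{\rm eq}+\partial_u\Delta\Big). \tag{21}
$$

Here $D_k'=\langle\partial_E\nu_k\rangle$, $n^{\rm eq}=n(U,0)$ and $\partial_u=u\cdot\partial/\partial U$. From $\partial_uG=G\hat uG$,

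$$
\partial_u^2n_k^{\rm eq}=-\frac2\pi\int dE\,f\,{\rm Im\,Tr}\,P_kG\hat uG\hat uG,\qquad
\partial_u\Delta_k=2\,{\rm Re}\langle{\rm Tr}\,P_kG\hat u\Psi Z\Psi^\dagger\rangle .
$$

This coefficient is fully quantum. Unlike the general expressions of Refs. [7,8], it needs no second order Poisson equation. Two limits at zero temperature allow a direct comparison with Ref. [7].

The first is the semiclassical limit for one channel and two cells [6]. There $\nu_k=D_k(E-U_k)$ and ${\rm Tr}\,ZN_k=\pm R(E,U)\nu_k$, with the upper sign on plate I. Then

$$
u_k=\pm\Big(\frac R2-\frac C{D_k}\Big),\qquad \partial_u^2n_k^{\rm eq}=D_k'u_k^2,\qquad \partial_u\Delta_k=\pm(D_k\partial_uR-RD_k'u_k).
$$

The Landauer formula gives $\partial_uR=-\pi I''(0)$, so Eq. (21) becomes

$$
\frac{C_{111}}{C_*}=\frac{D_{\rm I}'}{D_{\rm I}}\Big[\frac{1-R^2}4+\frac{C^2}{D_{\rm I}^2}\Big]-\frac{D_{\rm II}'}{D_{\rm II}}\Big[\frac{1-R^2}4+\frac{C^2}{D_{\rm II}^2}\Big]-2\pi I''(0). \tag{22}
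$$

This corrects the second order formula of Ref. [7] in two ways:

1. That formula has an extra term $T(R/2-C/D_k)$ in each square bracket. The term comes from dividing $D_k'$ between the leads with weights $R$ and $T$. At constant $T$, differentiation requires the same weights as for $D_k$ itself, namely $1-T/2$ and $T/2$.
2. That formula lacks the term $-2\pi I''(0)$. A rectifying junction has a nonlinear capacitance even when the DOS of its plates is flat.

Without a leak the two formulas agree.

The second limit is perfect transmission, $K_+(E_F)=0$. Then $\Delta=u=0$, and with no semiclassical assumption

$$
C=0,\qquad C_{111}=\tfrac14\,w\cdot D'=\bar Q''(0). \tag{23}
$$

A nonzero $C_{111}$ at $T=1$ was noticed in Ref. [7] and attributed to the potential dependence of the resonance. Equation (23) shows that it belongs entirely to the reference state. It arises because the double-step distribution $\bar f$ samples a sloping DOS.

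### C. Analysis beyond the Hartree approximation

We now allow arbitrary interactions, including Coulomb blockade and coupling to phonons. We assume the following:

- The interactions are confined to a finite region, outside which the leads are ideal channels with linear dispersion.
- Charge is conserved, and the dynamics is invariant under time reversal combined with $B\to-B$.
- The unbiased state is thermal, and the response functions tend to their DC values as $\omega\to0$.

The operator $Q$ can be the plate charge or any other time-even observable of the interacting region. We take $\eta$ finite, since otherwise Eq. (3) is empty.

Let $a_j$ and $b_j$ be the incoming and outgoing currents of channel $j$ at a cross section of its lead. Define $a=\frac12\sum_jZ_{jj}a_j$ and $b=\frac12\sum_jZ_{jj}b_j$. For Hermitian operators $A$ and $A'$, introduce the equilibrium spectral matrix

$$
\sigma_{AA'}(\omega)=\frac1\omega\int dt\,e^{i\omega t}\langle[A(t),A'(0)]\rangle_{\rm eq}. \tag{24}
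$$

By detailed balance, $\sigma$ is the noise spectral matrix multiplied by $(1-e^{-\beta\omega})/\omega$, where $\beta$ is the inverse temperature. It is therefore Hermitian and positive semidefinite for $\omega>0$. Its $QQ$ element tends to $2\eta$.

Appendix B shows that $\sigma_{aa}=g_0/2$, and that $\sigma_{Qa}$ and $\sigma_{ba}$ are the responses of $Q$ and $b$ to the bias. Thus $\sigma_{Qa}\to C(B)$ as $\omega\to0$. Under a DC bias the mean of $a$ is $g_0V/2$, and charge conservation makes the mean of $b$ equal to $g_0V/2-I$. Thus $\sigma_{ba}\to g_0/2-g$.

Time reversal $A\to\tilde A$ gives $\sigma_{AA'}(B)=\sigma_{\tilde A'\tilde A}(-B)$. It leaves $Q$ unchanged and exchanges $a$ with $b$. Hence $\sigma_{bb}=g_0/2$ and $\sigma_{Qb}\to C(-B)$.

All elements are now known. In the basis $Q$, $(a+b)/2$, $(a-b)/2$,

$$
\sigma(\omega\to0)=\begin{pmatrix}2\eta&C_+&C_-\\ C_+&(g_0-g)/2&0\\ C_-&0&g/2\end{pmatrix}\ge0 . \tag{25}
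$$

The Schur complement of the lower $2\times2$ block must be nonnegative, which is Eq. (3). If $g_0-g$ or $g$ vanishes, positivity forces $C_+$ or $C_-$, respectively, to vanish.

At zero field we have $C^2\le\eta\,(g_0-g)$. The vanishing of the capacitance at ballistic conductance, predicted by Eq. (1), therefore survives any interaction that leaves $\eta$ finite.

For a leak-free capacitor, $\eta=C^2R_q$ with $R_q$ the charge relaxation resistance, and the inequality becomes $R_q\ge1/g_0$. With one channel per lead this is two resistances $h/2e^2$ in series, the known value for coherent contacts [1,15]. Equation (3) extends this constraint to a capacitor that conducts.

## III. Exactly Solvable Examples

Consider two sites with $H=\tau\sigma_x$ and $\Lambda=\sqrt{2\gamma}\,e^{-i\phi\sigma_x}$, at zero temperature and $E_F=0$. Each site is one plate. For $\phi=0$ this is a double dot in series. For $\phi\ne0$ each lead also couples to the far dot with a magnetic phase, and field reversal sends $\phi\to-\phi$.

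With $\tan\vartheta=\tau/\gamma$, Eq. (4) gives at the Fermi level

$$
\Psi=-i\sqrt D\,e^{-i(\vartheta+\phi)\sigma_x},\qquad S=-e^{-2i\vartheta\sigma_x},\qquad D_{\rm I}=D_{\rm II}=D=\frac{\cos^2\vartheta}{\pi\gamma}.
$$

Hence $R=\cos^22\vartheta$ and $p_{\rm I}=-p_{\rm II}=\cos2(\vartheta+\phi)$.

To find $\zeta$, apply $U=(y,-y)$. The levels $\pm\Omega$, with $\Omega^2=\tau^2+y^2$, have occupations $\frac12\mp\pi^{-1}\arctan(\Omega/\gamma)$ and polarizations $\pm y/\Omega$. To first order $\delta n_{\rm I}=-y\vartheta/\pi\tau$, so $\Pi$ has eigenvalues $D$ and $\vartheta/\pi\tau$. Equations (14) and (17) give

$$
C=C_*\cos2(\vartheta+\phi),\qquad \frac1{C_*}=\frac{2\vartheta}{\sin2\vartheta}\,\frac1{C_0}+\frac2D . \tag{26}
$$

This example has four consequences.

(a) We have $C_+=C_*\cos2\vartheta\cos2\phi$ and $C_-=-C_*\sin2\vartheta\sin2\phi$. Varying $\phi$ at fixed $R$ traces the whole ellipse (2). For several channels, put such double dots in parallel in the same two cells. Their polarizations are averaged with weights proportional to their DOS, which can be chosen freely by rescaling each $(\gamma,\tau)$. Equation (16) is therefore optimal for any prescribed reflection eigenvalues with $M_1=M_2$.

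(b) At $\phi=0$, $C=C_*(\gamma^2-\tau^2)/(\gamma^2+\tau^2)=\pm\sqrt R\,C_*$. For $\tau>\gamma$ the static capacitance is negative, so Eq. (1) has the wrong sign. For $C_0\ll D$, the local-screening formula of Ref. [7] overestimates $|C|$ by the factor $2\vartheta/\sin2\vartheta$, which is unbounded.

(c) Switch off the interaction and take $Q=(n_{\rm I}-n_{\rm II})/2$. Then $C=\frac D2\cos2(\vartheta+\phi)$, and the golden rule gives $\eta=\frac\pi4{\rm Tr}(N_{\rm I}-N_{\rm II})^2=\pi D^2/2$. With $g=T/2\pi$, Eq. (3) is an equality for all $\phi$ and all $0<T<1$. Its constants cannot be improved.

(d) For the interacting dot at $\phi=0$ and $\tau=\gamma$, Eq. (4) at $U=0$ gives

$$
R(E)=\frac{E^4}{E^4+4\gamma^4},\qquad {\rm Tr}\,ZN_{\rm I}=-{\rm Tr}\,ZN_{\rm II}=\frac\gamma\pi\,\frac{E^2}{E^4+4\gamma^4}.
$$

Here $\bar U=0$ and $U=O(V^3)$, so Eq. (20) yields $Q=C_*V^3/24\gamma^2$ to leading order. This equals $C_*\int\sqrt R\,dE$ over the bias window, and it saturates the first bound in Eq. (19) to that order. A law proportional to $R$ would give $V^5$.

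The square-root behavior also appears for the square barrier studied in Ref. [7]. Let it have height $H_0$ and width $W$, with plates of length $L$, Fermi wave number $k$, and $2m=1$. At a distance $y$ to the left of the barrier, the two scattering states have intensities $1+R+2{\rm Re}(re^{2iky})$ and $T$. Averaging over the plate, the two-cell form of Eq. (17) gives

$$
\frac C{C_*}=\frac{R+{\rm Re}(rs)}{1+{\rm Re}(rs)},\qquad s=e^{ikL}\,\frac{\sin kL}{kL}.
$$

For a thin barrier $r=-iH_0W/2k+O(W^2)$, and therefore

$$
\frac C{C_*}=\frac{\sin^2kL}{kL}\sqrt R+O(R). \tag{27}
$$

The capacitance generically rises as $W$, whereas Eq. (1) predicts $W^2$. The box used in Ref. [7] is twelve Fermi wavelengths long, so $kL=12\pi-kW/2$ and the leading term happens to vanish. This is consistent with the small difference between quantum and semiclassical curves reported there.

## IV. Discussion and Summary

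In Hartree theory, the charge of a leaky capacitor splits exactly into a reference part that is even in the bias and a sum over reflection amplitudes, Eq. (18). The semiclassical proportionality to $R$ is one possibility within the optimal range $|C|\le\sqrt R\,C_*$. Near perfect transmission the two differ by an arbitrarily large factor. Equation (27) shows that the difference matters when the plates are not much longer than the Fermi wavelength.

Equation (3) requires no mean-field description. Its three ingredients can in principle be measured on one device with a charge sensor, since the one-sided equilibrium charge noise at low frequency is $4\eta/\beta$.

The results have two limitations. At finite bias, Eq. (18) is an identity for the self-consistent state, and evaluating it still requires that state. The many-body inequality (3) is established only in linear response, and we do not know whether it has a counterpart at finite bias.

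## Appendix A

Here we derive the properties of $\Pi$ and show that the self-consistent equations can be solved.

Since no state is decoupled, all poles of $G$ lie below the real axis. The spectral function $A=\Psi\Psi^\dagger=i(G-G^\dagger)/2\pi$ is then analytic for real $E$, and $\int A\,dE=1$. Inserting $G(E)=\int dE'A(E')/(E-E'+i0)$ into $\delta G=G\,\delta\hat U\,G$ gives

$$
-\frac{\partial m_k}{\partial U_l}=\iint dE\,dE'\,\frac{\bar f(E')-\bar f(E)}{E-E'}\,{\rm Tr}\,P_kA(E)P_lA(E'). \tag{A1}
$$

This matrix is symmetric. Because $\bar f$ decreases from 1 to 0, the kernel is nonnegative, and it is positive on an open set.

For a real vector $x\neq0$, the function ${\rm Tr}\,\hat xA(E)\hat xA(E')$ is nonnegative and analytic. Its integral is ${\rm Tr}\,\hat x^2>0$, so it cannot vanish on an open set. Hence (A1) is positive definite, and so is its average $\Pi$. A uniform shift of $U$ is a shift of energy, so the row sums of (A1) are $\int(-\bar f')\nu_k\,dE$.

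The difference of two solutions of Eq. (10) is annihilated by $\mathbf C$ plus an average of (A1). That matrix is positive definite, so $\bar U$ is unique.

For existence, let $\Phi(U)=\mathbf CU-n(U,V)+n^0$ and write $U=c\mathbf 1+U_\perp$. Let $N(U)=\sum_kn_k$, which lies between 0 and the number of sites $N_s$. Its equilibrium value satisfies $0<N^0<N_s$. Since $n$ is bounded, there are constants $\lambda,\lambda'>0$ with

$$
U\cdot\Phi\ge\lambda|U_\perp|^2-\lambda'|U_\perp|+c\,[N^0-N(U)] . \tag{A2}
$$

Take $|U|$ large. If $|U_\perp|\ge|c|/2$, the first term dominates. Otherwise every $U_k$ has the sign of $c$ and modulus at least $|c|/2$. Outside the interval spanned by the spectrum of $H+\hat U$, the norm of $G(E)$ is at most the inverse distance to that interval. Hence $N\to0$ as $c\to+\infty$ and $N\to N_s$ as $c\to-\infty$. The last term of (A2) then tends to $+\infty$, while the sum of the first two is bounded below.

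Thus $U\cdot\Phi>0$ on a large sphere, and Brouwer's theorem gives a zero of $\Phi$. The same argument applies with $m$ in place of $n$.

## Appendix B

Here we derive the relations used in Sec. II C. Unfold each channel into a chiral line with unit velocity, incoming for $x<0$ and outgoing for $x>0$. The densities obey

$$
[\rho_i(x),\rho_j(y)]=-\frac i{2\pi}\delta_{ij}\,\delta'(x-y).
$$

Take $a_j=\rho_j(-\ell)$ and $b_j=\rho_j(\ell)$, with $\ell$ outside the interacting region. Upstream propagation is free, so for $t'\ge t$

$$
a_j(t')=\rho_j(-\ell-t'+t,\;t). \tag{B1}
$$

It follows that $[a_i(t),a_j(0)]=i\delta_{ij}\delta'(t)/2\pi$. Hence $\sigma_{a_ia_j}=\delta_{ij}/2\pi$ and $\sigma_{aa}=(M_1+M_2)/8\pi=g_0/2$.

Now add the perturbation $\varphi(t)\,a$. It multiplies the amplitude of a carrier passing $x=-\ell$ in channel $j$ by $e^{-iZ_{jj}\varphi(t)/2}$. This shifts the incoming chemical potentials by $\pm\dot\varphi/2$, so it applies the bias $V=\dot\varphi$. For $A=Q$ or $A=b$, the Kubo formula reads

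$$
\delta\langle A(t)\rangle=-i\int_{-\infty}^tdt'\,\langle[A(t),a(t')]\rangle_{\rm eq}\,\varphi(t').
$$

For $t'>t$, Eq. (B1) turns the commutator into an equal-time commutator of operators at different places, which vanishes. The integral can therefore be extended over all $t'$. With $\varphi\propto e^{-i\omega t}$ we obtain

$$
\delta\langle A\rangle=-i\omega\varphi\,\sigma_{Aa}(\omega)=\sigma_{Aa}(\omega)\,V . \tag{B2}
$$
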